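\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\BO}{\mathcal{O}}
\newcommand{\BC}{\mathcal{C}}
\newcommand{\BH}{\mathcal{H}}
\newcommand{\BA}{\mathcal{A}}
\newcommand{\fin}{\hfill$\Box$}

\title{A short proof of supercritical geometric optics\\
for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chiron and Rousset on the
semiclassical limit of the defocusing nonlinear Schr\"odinger equation in
$\R^d$. Both the limit system and the linearized equation are turned into
symmetric systems with smooth coefficients by adding unknowns. The argument
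also yields WKB expansions of every order, with a complex leading amplitude.
\end{abstract}

\section{Introduction}

This paper is about the limit $\e\to0$ in the Cauchy problem
\begin{equation}\label{NLS}
i\e\,\p_t\Psi^\e+\frac{\e^2}{2}\Delta\Psi^\e=f(|\Psi^\e|^2)\Psi^\e,
\qquad \Psi^\e_{|t=0}=a_0^\e\,e^{i\vp_0^\e/\e},
\end{equation}
where $x\in\R^d$, $d\geq1$ and $\e\in(0,1]$. Phases are always real-valued,
while amplitudes may be complex. The function $Ae^{i\Phi/\e}$ solves the
equation as soon as
\begin{equation}\label{grenier}
\left\{\begin{aligned}
&\p_t\Phi+\tfrac12|\nabla\Phi|^2+f(|A|^2)=0,\\
&\p_tA+\nabla\Phi\cdot\nabla A+\tfrac12A\,\Delta\Phi-\tfrac{i\e}{2}\Delta A=0.
\end{aligned}\right.
\end{equation}
The expected limit is therefore
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\p_t\vp+\tfrac12|\nabla\vp|^2+f(|a|^2)=0,\\
&\p_ta+\nabla\vp\cdot\nabla a+\tfrac12a\,\Delta\vp=0,
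\end{aligned}\right.
\end{equation}
which describes a compressible fluid with density $|a|^2$ and velocity
$\nabla\vp$.

G\'erard \cite{Ge} justified this limit for analytic data. In Sobolev spaces,
Grenier \cite{G} introduced \eqref{grenier} and symmetrized it when $f'>0$.
His symmetrizer degenerates at the zeros of the amplitude if $f'(0)=0$. For
$f(\rho)=\rho^\sigma$, $\sigma\in\N^*$, and $d\leq3$, Alazard and Carles
\cite{AC} found another symmetrization, which is a local form of the modulated
energy of Brenier \cite{B}. Its coefficients are not smooth when
$\sigma\geq2$, and it then controls only finitely many derivatives. We refer to
\cite{CDS} for a survey. Chiron and Rousset \cite{CR} reached every Sobolev
index and every dimension, for all nonlinearities such that
$$
(\BA)\qquad f\in\BC^\infty([0,+\infty)),\quad f(0)=0,\quad
f'>0\ \text{on}\ (0,+\infty),\quad f^{(n)}(0)\neq0\ \text{for some}\ n\geq1.
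$$

To state their result, we set $H^\infty=\bigcap_sH^s(\R^d)$, and we call a
solution \emph{smooth} if it is continuous in time with values in $H^\infty$.
For functions depending on $\e$, the notation $v=\BO(\e^k)$ means that, for
every $s\in\N$, $\e^{-k}\|v\|_{H^s}$ is bounded uniformly in $\e$ and on the
time interval under consideration.

\begin{theo}[{\cite[Theorem 2]{CR}}]\label{main}
Assume $(\BA)$. Let $a_0,\vp_0\in H^\infty$ be real-valued, and let
$a_0^\e=a_0+\BO(\e)$, $\vp_0^\e=\vp_0+\BO(\e)$. Then \eqref{limit} has a unique
maximal smooth solution $(a,\vp)$ with initial value $(a_0,\vp_0)$, defined on
an interval $[0,T^*)$ with $T^*>0$. There is $T\in(0,T^*)$ such that, for every
$\e\in(0,1]$, \eqref{NLS} has a smooth solution on $[0,T]$. On this interval,
$$\Psi^\e e^{-i\vp/\e}=\BO(1),$$
and there is a phase $\vp^\e=\vp+\BO(\e)$ for which
$$\Psi^\e e^{-i\vp^\e/\e}=a+\BO(\e).$$
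\end{theo}

Our purpose is to give a simpler proof of this theorem. The proof in \cite{CR}
has two long parts. One is the stability analysis, which uses a hierarchy of
degenerate weighted energies, commutator estimates adapted to the weights, and
a term by term study of the nonlinearity. The other is the construction of
$(a,\vp)$, by vanishing viscosity and an energy estimate with loss of one
derivative. We replace each of them by a change of unknowns.

For the stability, let $w$ be the rescaled difference between the exact
amplitude and an approximate amplitude $A$. We add to $w$ and $\nabla w$ the
unknown
$$r=\frac2\e\,{\rm Re}(\bar Aw)\,g,\qquad\text{where } g \text{ is smooth and }
|g|^2=f'(|A|^2).$$
The linearized equation becomes a symmetric system for $(w,\nabla w,r)$, with
smooth coefficients and no negative power of $\e$. The usual unweighted $H^s$
estimate applies to it, and Moser's inequality handles all the nonlinear terms
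at once.

For the limit system, Makino, Ukai and Kawashima \cite{MUK} use the unknown
$a^n$ when $f(\rho)=\rho^n$. As pointed out in \cite{CR}, its natural analogue
for a general $f$ leads to non-smooth coefficients. We show that this
obstruction disappears if one uses $n+1$ functions of $a$ instead of one.
Existence, uniqueness and Lipschitz dependence on the data then come from the
classical theory. In particular no WKB corrector is needed for
Theorem~\ref{main}: the phase $\vp^\e$ is that of the solution of \eqref{limit}
with initial value $({\rm Re}\,a_0^\e,\vp_0^\e)$.

Several ingredients come from earlier work. Filtering by a solution of
\eqref{limit}, and symmetrizing by means of the gradient and one more unknown,
is the strategy of \cite{AC}. Up to normalization, $r$ is the linearization of
the non-smooth unknown used there. The passage from linear to nonlinear
stability, with different weights on the two components of the source term, is
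that of \cite{CR}, and $\|\nabla w\|_{L^2}^2+\|r\|_{L^2}^2$ is a multiple of
the main part of their lowest order energy (a similar energy is used for long
range scattering in \cite{KM}). The smooth square root $g$ appears in
\cite{AC,CR} in the construction of the correctors. What we add is the closed
system for $(w,\nabla w,r)$ and the vector-valued version of the unknown of
\cite{MUK}.

If correctors are included, the same stability estimate gives more.

\begin{theo}\label{allorders}
Assume $(\BA)$. Let $m\in\N$ and
$$a_0^\e=\sum_{k=0}^m\e^ka_0^k+\BO(\e^{m+1}),\qquad
\vp_0^\e=\sum_{k=0}^m\e^k\vp_0^k+\BO(\e^{m+1}),$$
with $a_0^k,\vp_0^k\in H^\infty$. Let $(a^0,\vp^0)$ be the maximal smooth
solution of \eqref{limit} with initial value $(a_0^0,\vp_0^0)$, defined on
$[0,T^*)$. There are WKB profiles $(a^k,\vp^k)$ on $[0,T^*)$, independent of
$\e$ for $k\leq m$ and $\BO(1)$ on compact intervals for $k=m+1$, with the
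following property. For every $T\in(0,T^*)$ there is $\e_0>0$ such that, for
$\e\leq\e_0$, \eqref{NLS} has a smooth solution on $[0,T]$, and
$$\Psi^\e e^{-i\vp^\e/\e}=a^\e+\BO(\e^{m+1}),\qquad\text{where }\
(a^\e,\vp^\e)=\sum_{k=0}^{m+1}\e^k(a^k,\vp^k).$$
\end{theo}

This contains \cite[Theorem 5]{CR}, where $a_0^0$ is real-valued and where $T$
is small if $m=0$. The last section of \cite{CR} treats a separate problem, the
Gross--Pitaevskii equation in a half-space with Neumann condition (see
\cite{GZ} for the Dirichlet condition). We do not consider it here.

\medskip

Apart from Borel's lemma on Taylor series, we use only the following textbook
facts; see \cite[Chapter 2]{M} and \cite[Chapters 13 and 16]{T} for the first
three, and \cite[Section 4.10]{C} for the last.

\begin{itemize}
\item[(F1)] Consider the real linear system
$$\p_tW+\sum_{j=1}^dB_j\,\p_jW+B_0W+J\Delta W=G.$$
Assume that $B_0,\dots,B_d$ and all their $x$-derivatives are continuous and
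bounded, that $B_1,\dots,B_d$ are symmetric, that $J$ is constant and
skew-symmetric, and that $G\in\BC([0,T],H^\infty)$. Then smooth solutions
satisfy
$$\frac{d}{dt}\|W\|_{H^s}^2\leq C_s\|W\|_{H^s}^2+\|G\|_{H^s}^2,\qquad s\in\N,$$
where $C_s$ is controlled by the $W^{s+1,\infty}$ norms of the $B_j$. It does
not depend on $J$, because $\int J\Delta\p^\alpha W\cdot\p^\alpha W=0$. If
$J=0$, every initial value in $H^\infty$ gives a unique smooth solution on
$[0,T]$. Linear transport equations are a special case.

\item[(F2)] Let $B_j(Z)$ be real symmetric matrices depending smoothly on
$Z\in\R^N$. For initial values in a bounded subset of $H^\infty$, the system
$\p_tZ+\sum_jB_j(Z)\p_jZ=0$ has smooth solutions on a common interval $[0,T]$,
$T>0$, and they form a bounded subset of $\BC([0,T],H^\infty)$.

\item[(F3)] (Moser's inequality.) If $\mathcal N$ is smooth and
$\mathcal N(0)=0$, then
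$\|\mathcal N(Z)\|_{H^s}\leq K_s(\|Z\|_{L^\infty})\|Z\|_{H^s}$ with $K_s$
non-decreasing. The bound is uniform if $\mathcal N$ also depends smoothly on a
parameter in $[0,1]$.

\item[(F4)] For fixed $\e$ and an initial value in $H^\infty$, \eqref{NLS} has
a unique maximal smooth solution. If its lifespan is finite, its $L^\infty$
norm is unbounded.
\end{itemize}

We identify $\C^N$ with $\R^{2N}$ and write
$(z,\zeta)={\rm Re}\sum_l z_l\bar\zeta_l$ for the scalar product. Smoothness
and differentials of maps on $\C^N$ are meant in the real sense. From now on
$(\BA)$ is assumed and $n$ is the least integer with $f^{(n)}(0)\neq0$. By
Taylor's formula,
\begin{equation}\label{q}
f'(\rho)=\rho^{n-1}q(\rho),\qquad q\ \text{smooth and positive on}\ [0,+\infty).
\end{equation}

Section~\ref{linear} contains the linear estimate. In Section~\ref{approx} we
solve the limit system and then build the correctors. Section~\ref{nonlinear}
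contains the nonlinear estimate and the proofs of the two theorems.
Section~\ref{WKB} is not used for Theorem~\ref{main}.

\section{Linear stability}\label{linear}

Given a real vector field $U$, we set
$$D=\p_t+U\cdot\nabla,\qquad L=D+\tfrac12\nabla\cdot U.$$
In this section, $A$ and $U$ belong to $\BC^1([0,T],H^\infty)$, may depend on
$\e$, and satisfy
\begin{equation}\label{hyplin}
A=\BO(1),\qquad U=\BO(1),\qquad LA=\e S\quad\text{with}\quad S=\BO(1).
\end{equation}
Linearizing \eqref{NLS} at an oscillating function with amplitude $A$ and
velocity $U$ leads to
\begin{equation}\label{lin}
Lw-\frac{i\e}{2}\Delta w+\frac2\e f'(|A|^2)\,(A,w)\,iA=F.
\end{equation}
By \eqref{q}, the function $\gamma(z)=z^{n-1}\sqrt{q(|z|^2)}$ is smooth on
$\C$, and
\begin{equation}\label{gamma}
|\gamma(z)|^2=f'(|z|^2),\qquad \tfrac12\,d\gamma(z)z=\kappa(z)\gamma(z),\qquad
\kappa(z)=\frac{n-1}{2}+\frac{|z|^2q'(|z|^2)}{2q(|z|^2)},
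\end{equation}
where $\kappa$ is smooth and real-valued. We define
\begin{equation}\label{W}
g=\gamma(A),\qquad r=\frac2\e\,(A,w)\,g,\qquad W=(w,\p_1w,\dots,\p_dw,r).
\end{equation}
The singular term in \eqref{lin} is then equal to $(g,r)\,iA$.

\begin{lem}\label{lemlin}
Assume \eqref{hyplin}, and let $w$ be a smooth solution of \eqref{lin} on a
subinterval of $[0,T]$, with $F$ continuous in time with values in $H^\infty$.
For every $s\in\N$ there is $C_s$, independent of $\e$, $w$ and $F$, such that
$$\frac{d}{dt}\|W\|_{H^s}^2\leq C_s\Big(\|W\|_{H^s}^2+\|F\|_{H^{s+1}}^2
+\frac1{\e^2}\|(A,F)\|_{H^s}^2\Big).$$
\end{lem}

\subsection*{Proof of Lemma \ref{lemlin}}

Since $DA=-\frac12(\nabla\cdot U)A+\e S$, we get from \eqref{gamma}
\begin{equation}\label{Dg}
Dg=-\kappa(A)(\nabla\cdot U)\,g+\e\,d\gamma(A)S.
\end{equation}
Next we take the scalar product of \eqref{lin} with $A$. The singular term
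drops out because $(A,iA)=0$, and we find
$$D(A,w)=-(\nabla\cdot U)(A,w)+\e(S,w)-\frac\e2(iA,\Delta w)+(A,F).$$
These two identities give
$$Dr+(iA,\Delta w)\,g=\frac2\e(A,F)\,g-\big(1+\kappa(A)\big)(\nabla\cdot U)\,r
+2(S,w)\,g+2(A,w)\,d\gamma(A)S.$$
Write $w_j=\p_jw$, and let $\ell(W)$ stand for any real-linear expression in
$W$ whose coefficients are bounded, with all their $x$-derivatives, uniformly
in $\e$. Equation \eqref{lin}, its first derivatives and the equation for $r$
read
$$\left\{\begin{aligned}
Dw-\frac{i\e}2\Delta w&=F+\ell(W),\\
Dw_j-\frac{i\e}2\Delta w_j+(g,\p_jr)\,iA&=\p_jF+\ell(W),\qquad 1\leq j\leq d,\\
Dr+\sum_{j=1}^d(iA,\p_jw_j)\,g&=\frac2\e(A,F)\,g+\ell(W).
\end{aligned}\right.$$
The maps $\zeta\mapsto(g,\zeta)\,iA$ and $\zeta\mapsto(iA,\zeta)\,g$ are
transposes of each other, and multiplication by $i$ is skew-symmetric. The
lemma thus follows from (F1). \fin

\section{Construction of approximate solutions}\label{approx}

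\subsection{The limit system}\label{euler}

In Section~\ref{approx}, the operators $D$ and $L$ are those associated with
the vector field $u$.

\begin{theo}\label{theoeuler}
{\rm (i)} For initial values $(a_0,\vp_0)$ in a bounded subset of
$H^\infty\times H^\infty$, \eqref{limit} has smooth solutions on a common
interval $[0,T]$, $T>0$, and they form a bounded subset of
$\BC([0,T],H^\infty\times H^\infty)$. If $a_0$ is real-valued, so is $a$.

{\rm (ii)} Let $T>0$ be arbitrary. Any two solutions of \eqref{limit} in a
given bounded subset of $\BC([0,T],H^\infty\times H^\infty)$ satisfy, for every
$s\in\N$,
$$\sup_{[0,T]}\big(\|a-\tilde a\|_{H^s}+\|\vp-\tilde\vp\|_{H^s}\big)\leq
C_s\big(\|a_0-\tilde a_0\|_{H^{s+2}}+\|\vp_0-\tilde\vp_0\|_{H^{s+2}}\big).$$
In particular, each initial value gives a unique maximal smooth solution.
\end{theo}

The change of unknown is provided by the next lemma.

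\begin{lem}\label{lift}
For every $M>0$, there are smooth maps $\BH:\C\to\C^{n+1}$ and
$\Gamma:\C^{n+1}\to\C^{n+1}$ with $\BH(0)=0$ and
\begin{align}
\tfrac12\,d\BH(z)z&=\Gamma(\BH(z))&&\text{for } z\in\C,\label{lift1}\\
\big(\Gamma(\BH(z)),\,d\BH(z)\zeta\big)&=2f'(|z|^2)\,(z,\zeta)
&&\text{for } |z|\leq M,\ \zeta\in\C.\label{lift2}
\end{align}
\end{lem}

\subsection*{Proof of Lemma \ref{lift}}

Put $\rho=|z|^2$ and $\Theta=\frac n2+\rho\frac{d}{d\rho}$. We look for
components $\BH_l(z)=z^nh_l(\rho)$, $0\leq l\leq n$, with $h_l$ real-valued.
Then $d\BH_l(z)\zeta=nz^{n-1}h_l\,\zeta+2z^nh_l'\,(z,\zeta)$, whence
$$\tfrac12\,d\BH_l(z)z=z^n\,\Theta h_l,\qquad
\big(z^n,d\BH_l(z)\zeta\big)=2\rho^{n-1}(\Theta h_l)\,(z,\zeta).$$
In view of \eqref{q}, it suffices to arrange that
$\sum_l(\Theta h_l)^2=q$ on $[0,M^2]$ and that each $z^n\Theta h_l$ is a smooth
function of $\BH(z)$.

For $l<n$ we take $h_l=\delta\rho^l$, with $\delta>0$ so small that
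$q-\sum_{l<n}(\Theta h_l)^2>0$ on $[0,M^2]$. Let $\chi$ be a smooth real
function on $[0,+\infty)$ which equals the square root of this difference on
$[0,M^2]$, and set
$$h_n(\rho)=\int_0^1\theta^{\frac n2-1}\chi(\theta\rho)\,d\theta.$$
This function is smooth, and
$\Theta h_n=\int_0^1\p_\theta\big(\theta^{n/2}\chi(\theta\rho)\big)\,d\theta
=\chi$. The first requirement is met.

For the second, Borel's lemma allows us to write
$\chi(\rho)=\sum_{l<n}\rho^l\chi_l(\rho^n)$ with $\chi_l\in\BC^\infty(\R)$ (see
Lemma~\ref{borel} in the appendix). Since $\rho^n=|\BH_0(z)|^2/\delta^2$ and
$z^n\rho^l=\BH_l(z)/\delta$ for $l<n$, we can take
$$\Gamma_l(Y)=\Big(\frac n2+l\Big)Y_l\quad(l<n),\qquad
\Gamma_n(Y)=\frac1\delta\sum_{l<n}\chi_l\Big(\frac{|Y_0|^2}{\delta^2}\Big)Y_l.$$
This proves the lemma. \fin

\subsection*{Proof of Theorem \ref{theoeuler}}

Consider the following system for $Z=(Y,u)$, with values in
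$\C^{n+1}\times\R^d$:
\begin{equation}\label{sym}
\left\{\begin{aligned}
&\p_tY+u\cdot\nabla Y+\Gamma(Y)\,\nabla\cdot u=0,\\
&\p_tu_j+u\cdot\nabla u_j+\big(\Gamma(Y),\p_jY\big)=0,\qquad 1\leq j\leq d.
\end{aligned}\right.
\end{equation}
It has the form $\p_tZ+\sum_jB_j(Z)\p_jZ=0$ with $B_j$ smooth and symmetric.

\medskip
\noindent{\it Proof of {\rm (i)}.} Choose $M>2\sup\|a_0\|_{L^\infty}$ in
Lemma~\ref{lift}. By (F3) and (F2), we can solve \eqref{sym} with initial value
$(\BH(a_0),\nabla\vp_0)$ on a common interval $[0,T]$. We then define $a$ and
$\vp$, in this order, by the linear transport equations
$$La=0,\qquad D\vp=\tfrac12|u|^2-f(|a|^2),\qquad (a,\vp)_{|t=0}=(a_0,\vp_0).$$
They are smooth and uniformly bounded by (F1) and (F3), and $a$ is real-valued
if $a_0$ is. By \eqref{lift1}, both $\BH(a)$ and $Y$ solve the ordinary
differential equation $\dot y=-(\nabla\cdot u)\Gamma(y)$ along the trajectories
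of $u$. They agree at $t=0$, so $Y=\BH(a)$.

Since $|a|\leq\|a_0\|_{L^\infty}
\exp\big(\frac T2\|\nabla\cdot u\|_{L^\infty_{t,x}}\big)$, we have $|a|\leq M$
after a uniform reduction of $T$. By \eqref{lift2}, the second line of
\eqref{sym} now says that $Du_j+\p_j\big(f(|a|^2)\big)=0$. Consequently
$v=\nabla\vp-u$ solves $Dv_j+\p_ju\cdot v=0$ and vanishes at $t=0$. Hence
$u=\nabla\vp$, and $(a,\vp)$ solves \eqref{limit}.

\medskip
\noindent{\it Proof of {\rm (ii)}.} Take for $M$ a bound for $|a|$ and
$|\tilde a|$, and set $u=\nabla\vp$, $\tilde u=\nabla\tilde\vp$. By
Lemma~\ref{lift}, $Z=(\BH(a),u)$ and $\tilde Z=(\BH(\tilde a),\tilde u)$ solve
\eqref{sym}, so that
$$\Big(\p_t+\sum_jB_j(Z)\p_j\Big)(Z-\tilde Z)
+\sum_j\big(B_j(Z)-B_j(\tilde Z)\big)\p_j\tilde Z=0.$$
By the mean value formula, the last sum is $B_0(Z-\tilde Z)$ for a matrix $B_0$
which is bounded with all its $x$-derivatives. Thus (F1) bounds
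$\|u-\tilde u\|_{H^{s+1}}$ by the right-hand side in (ii). We conclude by
applying (F1) to the two equations
\begin{align*}
L(a-\tilde a)&=-(u-\tilde u)\cdot\nabla\tilde a
-\tfrac12\tilde a\,\nabla\cdot(u-\tilde u),\\
\p_t(\vp-\tilde\vp)&=-\tfrac12(u+\tilde u)\cdot(u-\tilde u)
-f(|a|^2)+f(|\tilde a|^2),
\end{align*}
one after the other. \fin

\subsection{WKB correctors}\label{WKB}

This subsection serves only for Theorem~\ref{allorders}. It follows
\cite{G,AC,CR}, except that the leading amplitude may be complex.

Let $(a^0,\vp^0)=(a,\vp)$ be a smooth solution of \eqref{limit} on $[0,T]$, and
let $u=\nabla\vp$. In \eqref{grenier}, replace $\e$ by a parameter $\lambda$
and $(A,\Phi)$ by $\sum_{k=0}^N\lambda^k(a^k,\vp^k)$. For $1\leq k\leq N$, the
Taylor coefficient of order $k$ at $\lambda=0$ vanishes if and only if
\begin{equation}\label{cascade}
\left\{\begin{aligned}
&D\vp^k+2f'(|a|^2)\,(a,a^k)=S_\vp^k,\\
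&La^k+\nabla\vp^k\cdot\nabla a+\tfrac12a\,\Delta\vp^k=S_a^k.
\end{aligned}\right.
\end{equation}
Here $S^k_\vp$ (which is real) and $S^k_a$ are smooth functions, vanishing at
the origin, of the profiles of order less than $k$ and of their
$x$-derivatives.

\begin{lem}\label{lemWKB}
Let $a_0^k,\vp_0^k=\BO(1)$, $1\leq k\leq N$, be initial values which may depend
on $\e$. The systems \eqref{cascade} have unique smooth solutions on $[0,T]$
with these initial values, and these solutions are $\BO(1)$. The sum
$\sum_{k=0}^N\e^k(a^k,\vp^k)$ solves both equations of \eqref{grenier} up to
$\BO(\e^{N+1})$.
\end{lem}

\subsection*{Proof of Lemma \ref{lemWKB}}

We argue by induction on $k$. Let $g=\gamma(a)$. As in \eqref{Dg},
$Dg=-\kappa(a)(\nabla\cdot u)g$. Hence, if \eqref{cascade} holds, then
$v=\nabla\vp^k$ and $\beta=2ga^k$ solve the linear symmetric system
$$\left\{\begin{aligned}
&Dv_j+\p_j(ga,\beta)+\p_ju\cdot v=\p_jS_\vp^k,\qquad 1\leq j\leq d,\\
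&D\beta+ga\,\nabla\cdot v+2g\,v\cdot\nabla a
+\big(\kappa(a)+\tfrac12\big)(\nabla\cdot u)\beta=2gS_a^k.
\end{aligned}\right.$$
Conversely, solve this system with initial value
$(\nabla\vp_0^k,2g_{|t=0}\,a_0^k)$, and define $\vp^k$ and $a^k$ from their
initial values by
$$D\vp^k=S^k_\vp-(ga,\beta),\qquad
La^k=S_a^k-v\cdot\nabla a-\tfrac12a\,\nabla\cdot v.$$
Then $\nabla\vp^k-v$ and $2ga^k-\beta$ solve homogeneous linear transport
equations and vanish at $t=0$. They are therefore zero, and \eqref{cascade}
holds. Uniqueness and the bounds follow from (F1). The last assertion follows
from Taylor's formula in $\lambda$, evaluated at $\lambda=\e$, and from (F3).
\fin

\section{Nonlinear stability}\label{nonlinear}

Theorems~\ref{main} and~\ref{allorders} both follow from the next statement, in
which $L$ is associated with $U=\nabla\Phi$.

\begin{theo}\label{stab}
Let $m\in\N$. Let $A,\Phi\in\BC^1([0,T],H^\infty)$ be $\BO(1)$ and satisfy
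\begin{equation}\label{app}
\p_t\Phi+\tfrac12|\nabla\Phi|^2+f(|A|^2)=\e^{m+2}R_\vp,\qquad
LA-\frac{i\e}2\Delta A=\e^{m+1}R_a.
\end{equation}
Assume that $\Psi^\e(0)=\big(A(0)+\e^{m+1}w_0\big)e^{i\Phi(0)/\e}$ and that
$$R_\vp,\ R_a,\ w_0=\BO(1),\qquad (A,R_a)=\BO(\e),\qquad (A(0),w_0)=\BO(\e).$$
Then there is $\tau>0$ such that, for every $\e\in(0,1]$, the smooth solution
of \eqref{NLS} exists on $[0,T_\e]$, where $T_\e=\min(T,\tau\e^{-2m})$. On this
interval, $\Psi^\e e^{-i\Phi/\e}=A+\BO(\e^{m+1})$.
\end{theo}

\subsection*{Proof of Theorem \ref{stab}}

As long as $t\leq T$ and the solution given by (F4) exists, we write
$\Psi^\e=b\,e^{i\Phi/\e}$ and $b=A+\e^{m+1}w$. Equation \eqref{NLS} becomes
$$Lb-\frac{i\e}2\Delta b
+\frac i\e\Big(\p_t\Phi+\tfrac12|\nabla\Phi|^2+f(|b|^2)\Big)b=0,$$
that is, by \eqref{app},
$$Lw-\frac{i\e}2\Delta w+iV(A+\e^{m+1}w)=-R_a,\qquad
V=R_\vp+\frac{f(|b|^2)-f(|A|^2)}{\e^{m+2}}.$$
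Define $g$, $r$ and $W$ by \eqref{W}. Taylor's formula for $p(z)=f(|z|^2)$
gives
$$V=(g,r)+R_\vp+\e^mQ,\qquad
Q=\int_0^1(1-\theta)\,d^2p(A+\theta\e^{m+1}w)[w,w]\,d\theta.$$
So $w$ solves \eqref{lin}. Since $R_\vp$, $Q$ and $V$ are real, the source term
satisfies
\begin{equation}\label{F}
F=-R_a-iR_\vp A-i\e^m\big(QA+\e Vw\big),\qquad
\frac1\e(A,F)=-\frac1\e(A,R_a)-\e^mV\,(A,iw).
\end{equation}
The function $V$ is smooth in $(\e,A,R_\vp,w,r)$. Moreover
$\e(g,r)=2f'(|A|^2)(A,w)$, so that $\e V$, like $Q$, is a smooth function of
$(\e,A,R_\vp,w)$ alone. Thus $F$, which we must estimate in $H^{s+1}$, does not
involve $r$. As $\|w\|_{H^{s+1}}+\|r\|_{H^s}\leq C\|W\|_{H^s}$, applying (F3)
to \eqref{F} yields
$$\|F\|_{H^{s+1}}^2+\frac1{\e^2}\|(A,F)\|_{H^s}^2
\leq C_s+\e^{2m}K_s(\|W\|_{L^\infty})\,y_s,\qquad y_s=1+\|W\|_{H^s}^2,$$
with $K_s$ non-decreasing and independent of $\e$. Assumption \eqref{hyplin}
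holds with $S=\frac i2\Delta A+\e^mR_a$. After enlarging $C_s$ and $K_s$, we
deduce from Lemma~\ref{lemlin} that
\begin{equation}\label{ode}
y_s'\leq\big(C_s+\e^{2m}K_s(\|W\|_{L^\infty})\big)\,y_s,\qquad s\in\N.
\end{equation}
The assumptions on $w_0$ show that each $y_s(0)$ is bounded uniformly in $\e$.

Fix an integer $s_0>d/2$ and put $\Lambda=e^{C_{s_0}T}\sup_\e y_{s_0}(0)$. By
the Sobolev embedding, there is $K>0$ such that
$K_{s_0}(\|W\|_{L^\infty})\leq K$ whenever $y_{s_0}\leq3\Lambda$. We take
$\tau=(\log2)/K$. If $t\leq T_\e$ and $y_{s_0}\leq3\Lambda$ on $[0,t]$, then
\eqref{ode} improves this bound to $y_{s_0}\leq2\Lambda$. By continuity,
$y_{s_0}\leq2\Lambda$ as long as the solution exists and $t\leq T_\e$. Hence
$\|W\|_{L^\infty}$ and $\|\Psi^\e\|_{L^\infty}$ are uniformly bounded there,
and by (F4) the solution exists on all of $[0,T_\e]$. On this interval
\eqref{ode} is now a linear inequality for every $s$, and it gives $w=\BO(1)$.
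\fin

\subsection*{Proof of Theorem \ref{main}}

The assertion on $(a,\vp)$ is part of Theorem~\ref{theoeuler}. Let $(A,\Phi)$
be the solution of \eqref{limit} with initial value
$({\rm Re}\,a_0^\e,\vp_0^\e)=(a_0,\vp_0)+\BO(\e)$. By the same theorem, it
exists on an interval $[0,T_0]\subset[0,T^*)$ independent of $\e$, the
amplitude $A$ is real-valued, and
$$A=a+\BO(\e),\qquad\Phi=\vp+\BO(\e).$$
We apply Theorem~\ref{stab} with
$$m=0,\qquad R_\vp=0,\qquad R_a=-\frac i2\Delta A,\qquad
w_0=\frac i\e\,{\rm Im}\,a_0^\e.$$
Here $w_0=\BO(1)$ because $a_0$ is real. Also $(A,R_a)=0$ and $(A(0),w_0)=0$,
because $R_a$ and $w_0$ are purely imaginary. With $T=\min(T_0,\tau)$ and
$\vp^\e=\Phi$, we obtain on $[0,T]$, for all $\e\in(0,1]$,
$$\Psi^\e e^{-i\vp^\e/\e}=A+\BO(\e)=a+\BO(\e).$$
Finally, $e^{i(\vp^\e-\vp)/\e}$ is bounded with all its $x$-derivatives,
uniformly in $\e$. Multiplying by it gives $\Psi^\e e^{-i\vp/\e}=\BO(1)$. \fin

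\subsection*{Proof of Theorem \ref{allorders}}

Fix $T\in(0,T^*)$ and apply Lemma~\ref{lemWKB} with $N=m+2$. For $k\leq m$ we
use the given initial values. For $k=m+1$ we use the remainders in the
expansions of $a_0^\e$ and $\vp_0^\e$, divided by $\e^{m+1}$, and for $k=m+2$
we use zero. By uniqueness, the profiles do not depend on $T$, and those of
order at most $m$ do not depend on $\e$.

The pair $(A,\Phi)=(a^\e,\vp^\e)+\e^{m+2}(a^{m+2},\vp^{m+2})$ has initial value
$(a_0^\e,\vp_0^\e)$ and solves \eqref{grenier} up to $\BO(\e^{m+3})$.
Theorem~\ref{stab} thus applies with $m+1$ in place of $m$, with $w_0=0$ and
$R_a=\BO(\e)$. For $\e$ small we have $T_\e=T$, and on $[0,T]$
$$\Psi^\e e^{-i\vp^\e/\e}=\big(a^\e+\BO(\e^{m+2})\big)
\exp\big(i\e^{m+1}\vp^{m+2}\big)=a^\e+\BO(\e^{m+1}),$$
as claimed. \fin

\appendix

\section{A lemma about smooth functions of a power}

The following fact was used for Lemma~\ref{lift}. It is a well-known special
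case of Malgrange's preparation theorem \cite{Ma}, and on a half-line it has an
elementary proof.

\begin{lem}\label{borel}
For every real-valued $\chi\in\BC^\infty([0,+\infty))$, there are real-valued
$\chi_0,\dots,\chi_{n-1}\in\BC^\infty(\R)$ such that
$\chi(\rho)=\sum_{l<n}\rho^l\chi_l(\rho^n)$ for all $\rho\geq0$.
\end{lem}

\noindent{\it Proof.} Let $\sum_kc_k\rho^k$ be the Taylor series of $\chi$ at
$0$. Borel's lemma states that every formal power series is the Taylor series
of a smooth function. Choose $\chi_l$ with Taylor series $\sum_kc_{l+nk}y^k$.
Then $\eta(\rho)=\chi(\rho)-\sum_{l<n}\rho^l\chi_l(\rho^n)$ vanishes to
infinite order at $0$. For $y>0$, each derivative of $\eta(y^{1/n})$ is a
finite linear combination of terms $y^{-\mu}\eta^{(k)}(y^{1/n})$, so it tends
to $0$ as $y\to0^+$. Therefore $\eta(y^{1/n})$, extended by $0$ for $y\leq0$,
is smooth on $\R$. It remains to add this function to $\chi_0$. \fin

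\end{document}
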